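# Exact inference and power calculation for the hazard ratio in stepped wedge cluster randomized trials with any number of clusters

Claude

*Autonomous unpublished manuscript*

## Abstract

Stepped wedge cluster randomized trials (SW-CRTs) usually enroll few clusters, yet inference on a hazard ratio in these trials rests on large-sample approximations. In this article, we construct tests and confidence sets for the hazard ratio in the Cox frailty model that are valid in finite samples. They allow any number and size of clusters, any frailty distribution, any baseline hazards, and censoring that depends on both treatment and frailty. The construction discards events at random, so that the cluster labels of the remaining events have a law free of the baseline hazards and the censoring. Under the null hypothesis, this law is also free of the treatment assignment. For a fixed number of large clusters with log-normal frailties, we find the limiting power of the test and show that it is optimal in two main settings. As the number of clusters grows, this power reduces to a closed form. We also bound the frailty-model information between two Hussey–Hughes formulas at every cluster size, and confirm a recent conjecture that the marginal Cox sample size is conservative for a correctly specified frailty analysis.

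**Keywords**: Cox frailty model; exact confidence set; randomization test; sample size estimation; small-sample inference; thinning.

## 1 Introduction

In a stepped wedge cluster randomized trial (SW-CRT), clusters adopt an intervention one group at a time, in a randomly chosen order. The number of clusters is often close to ten. With a time-to-event endpoint, investigators therefore face two linked questions: how to obtain a test and confidence interval that keep their level with so few clusters, and how many clusters and events such an analysis needs.

For continuous outcomes, power is computed from the linear mixed model of Hussey and Hughes (2007) and its extensions (Hooper et al., 2016; Kasza et al., 2019). Ryan Baumann et al. (2023) derived power formulas for censored outcomes under a marginal Cox model with working independence. Their simulations showed inflated type I error with few clusters, which sandwich corrections removed only in part. They also pointed to the difficulty of obtaining a closed-form variance under a frailty model, and conjectured that their formula is conservative for such an analysis. Existing mixed-model formulas for non-Gaussian outcomes are approximate or asymptotic in the cluster size (Jahn-Eimermacher et al., 2013; Xia et al., 2021; Jiang et al., 2022).

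Finite-sample guarantees for cluster-robust tests are available when cluster-level errors are Gaussian (Ibragimov and Müller, 2016; Hansen, 2026). Randomization tests need no such assumption (Gail et al., 1996; Wang and De Gruttola, 2017), and they continue to perform well where Wald tests fail (Fang et al., 2026). For survival data, however, they are exact only when treatment affects neither the events nor the censoring. Rabideau and Wang (2021) obtained confidence intervals by including the hypothesized effect as an offset. An offset does not remove the effect from the event times, so the finite-sample argument does not extend to a hazard ratio other than one. Methods for unequal censoring (Heinze et al., 2003; Wang et al., 2010) and the anytime-valid log-rank test (ter Schure et al., 2024) concern independent individuals. To our knowledge, no nontrivial finite-sample confidence set has been available for a hazard ratio under an unspecified frailty distribution.

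This article provides one. The obstacle is that a hazard ratio does not tell us when a treated individual would have failed under control. We avoid imputation by deleting events at a rate that cancels both the hypothesized effect and the differences between risk sets. Thinning is a classical device for simulating point processes (Lewis and Shedler, 1979; Ogata, 1981) and for checking their fit (Schoenberg, 2003; Clements et al., 2012), and the focus on event labels goes back to Cox (1975). Our contribution is to show that thinning can restore the randomization distribution although the intensity is unknown (Theorem 1), and to determine the power of the resulting test and of its best competitors (Theorem 2). We illustrate the results with the CATH TAG trial (Mitchell et al., 2019). All proofs are in the Web Appendices that follow the main text.

## 2 Period-stratified Cox frailty model

### 2.1 Statistical model

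Consider $n$ clusters observed over $J$ periods, with new individuals enrolled in each period. Let $Z_{ij}\in\{0,1\}$ be the treatment of cluster $i$ in period $j$, and write $Z_i=(Z_{i1},\dots,Z_{iJ})'$. The matrix $Z$ is drawn from a known distribution on a finite set $\mathcal Z$. Parallel, crossover and constrained designs are included.

Time $t\in[0,C^*]$ is measured from enrollment. In cluster-period $(i,j)$, let $N_{ij}(t)$ count the observed events and let $Y_{ij}(t)$ be the number at risk. We assume that $(N_{ij})$ is a multivariate counting process, with no simultaneous jumps and with intensities

$$
Y_{ij}(t)\,\lambda_{0j}(t)\exp(\beta Z_{ij}+b_{ij}).\tag{1}
$$

The filtration contains $Z$ and the log-frailties $b=(b_{ij})$ at time zero, and each $Y_{ij}$ is predictable. The baseline hazards are integrable, with cumulative hazards $\Lambda_{0j}$. The log-frailties are unaffected by randomization, so $b$ is independent of $Z$.

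No distribution is assumed for $b$, which may be an arbitrary array of constants. The number enrolled and the censoring may depend on treatment, on frailty and on past events. The nested Gumbel copula simulated by Ryan Baumann et al. (2023) is the case of nested positive stable frailties (Hougaard, 1986). Its marginal log hazard ratio is $(1-\tau_w)\beta$, where $\tau_w$ is the within-period Kendall's tau.

### 2.2 Requirements for a valid test

We call a test *exact* if its rejection probability under $H_0:\beta=\beta_0$ is at most $\alpha$ at every sample size and for all values of the nuisance parameters. The following argument, in the spirit of Bahadur and Savage (1956), explains why we work with (1) and not with a marginal model.

**PROPOSITION 1.** *Consider the marginal Cox model with hazards $\lambda_{0j}(t)e^{\beta Z_{ij}}$, independent clusters, independent censoring, and unspecified within-cluster dependence given the treatment sequence. An exact test of $\beta=0$ has power at most $\alpha e^{n|\beta|}$, whatever the cluster sizes and the true dependence.*

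For example, no exact 5% test in the marginal model has 80% power against a hazard ratio of 1.1 with fewer than 30 clusters. This holds even if the clusters are arbitrarily large and the individuals are in fact independent. No correction of the sandwich variance can avoid this limit.

## 3 Exact inference and power calculation with a time-to-event endpoint

### 3.1 The exact testing paradigm

Before randomization, we fix for each period a target $K_j$ for the number of retained events. We also fix weights $w_{ij}(h)\ge0$, not all zero in $i$, for every list $h$ of fewer than $K_j$ cluster labels. These inputs may depend on $\beta_0$. The simplest choice is $w_{ij}\equiv1$.

> **Algorithm 1.** Thinning the events of period $j$ under $H_0:\beta=\beta_0$
>
> 1. Start with an empty list $h$, and visit the events in order of time since enrollment.
> 2. At an event in cluster $i$ at time $t$, compute
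> $$s_j(t)=\min_{l:\,w_{lj}(h)>0}\frac{Y_{lj}(t)e^{\beta_0Z_{lj}}}{w_{lj}(h)}.$$
> 3. Using an independent uniform variable, append $i$ to $h$ with probability
> $$\frac{s_j(t)\,w_{ij}(h)}{Y_{ij}(t)e^{\beta_0Z_{ij}}}.$$
> 4. Stop when $h$ contains $K_j$ labels or follow-up ends.

A *complete array* $L$ consists of $J$ lists of lengths $K_1,\dots,K_J$, in which each label has positive weight given its predecessors. A *randomization rule* assigns to each complete array a set $\mathcal R(L)\subset\mathcal Z$ whose probability under the design is at most $\alpha$. Any statistic $T$ gives such a rule:

$$
\mathcal R(L)=\big\{z:\ P\{T(Z^\dagger,L)\ge T(z,L)\}\le\alpha\big\},\tag{2}
$$

where $Z^\dagger$ is a fresh draw from the design.

The *thinned test* rejects $H_0$ if $Z\in\mathcal R(L)$ for every complete array $L$ that extends the retained lists. If all targets are reached, there is only one such array. If a target is missed, it is also valid simply not to reject.

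**THEOREM 1.** *Assume model (1).*

*(i) On an extension of the probability space, there is a complete array $L^*$ that extends the retained lists and has the following law. Given $(Z,b)$, its $J$ lists are independent, and the label following $h$ in list $j$ equals $i$ with probability*

$$
q_{ij}(h)=\frac{w_{ij}(h)\exp\{b_{ij}+(\beta-\beta_0)Z_{ij}\}}{\sum_l w_{lj}(h)\exp\{b_{lj}+(\beta-\beta_0)Z_{lj}\}}.\tag{3}
$$

*(ii) The thinned test is exact. Hence the values $\beta_0$ that it does not reject form a confidence set with coverage at least $1-\alpha$.*

*(iii) Let $\pi=P\{Z\in\mathcal R(L^*)\}$, and let $\varepsilon$ be the probability that some target is missed. The power of the thinned test lies in $[\pi-\varepsilon,\pi]$, and $\pi$ does not depend on the baseline hazards or the censoring.*

We make four comments on this result. First, validity does not depend on a working correlation structure. The statistic $T$ may come from any fitted model, and a poor choice affects only the power.

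Second, with constant weights the retained counts in $L^*$ are multinomial given $(Z,b)$. Part (iii) is thus a finite-sample, clustered version of the principle that power is governed by the number of events (Schoenfeld, 1983).

Third, weights can reduce the number of discarded events. They may be proportional to cluster sizes known before randomization. If there are $m$ individuals per cluster-period, no censoring and $\beta_0=0$, then taking $w_{ij}(h)$ to be $m$ minus the number of occurrences of $i$ in $h$ retains every event.

Fourth, the test is randomized, so its seed should be prespecified. For a nonrandomized version, maximize the $p$-value in (2) over the extensions, average over the thinning, and double the result. This is again a valid $p$-value (Rüschendorf, 1982).

The same idea applies without proportional hazards between clusters, provided that a target exposure replaces the target count. Below, a unit $u$ may be a cluster-period, or a whole cluster followed in calendar time in a cohort design.

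**PROPOSITION 2.** *Let the events of the units form a multivariate counting process with intensities $Y_u(t)\lambda_u(t)e^{\beta Z_u(t)}$. Here $Z_u(t)$ is determined by the assignment, and the $\lambda_u$ are arbitrary integrable functions independent of it. Fix bounded functions $a_u\ge0$ in advance, and retain each event with probability $\min[1,a_u(t)/\{Y_u(t)e^{\beta_0Z_u(t)}\}]$. Apply any level-$\alpha$ randomization rule to the retained event times, rejecting only if $Y_u(t)e^{\beta_0Z_u(t)}\ge a_u(t)$ for all $u$ and $t$. This test is exact.*

### 3.2 Power and optimality with a fixed number of clusters

We now ask what exactness costs. We keep $n$ and $J$ fixed and let the cluster-period size $m$ grow.

**Condition 1.** The assignment is uniform over the distinct row permutations of a fixed matrix whose rows are not all equal. Each cluster-period has $m$ individuals. Given $(Z,b)$, all event and censoring times are independent. The censoring survival function $G_j^z$ depends only on the period $j$ and the treatment $z$.

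At $\beta=\beta_0$ and $b=0$, the subdensity of an observed event time is

$$
f_j^z(t)=G_j^z(t)\lambda_{0j}(t)e^{\beta_0z}\exp\{-e^{\beta_0z}\Lambda_{0j}(t)\}.
$$

With $z$ ranging over the treatments used in period $j$, define

$$
\psi_j=\int_0^{C^*}\min_zf_j^z(t)\,dt,\qquad \phi_j=\max_z\int_0^{C^*}f_j^z(t)\,dt,
$$

and assume $\psi_j>0$. Thus $\psi_j$ is the overlap between the arms, and $\phi_j$ is the larger event probability.

We evaluate power at $\beta=\beta_0+\rho_m\delta$ and $b_i=\rho_m\xi_i$, where $\delta>0$ and the $\xi_i$ are independent $N(0,\Sigma)$ vectors. There are two regimes.

- **(A)** Frailty and sampling variation are comparable. Here $\rho_m=m^{-1/2}$, and $\Sigma$ is any covariance matrix. We take $K_j=\lfloor n(m\psi_j-m^{3/4})\rfloor$ and set $\Omega_\psi=\Sigma+\operatorname{diag}(1/\psi_j)$ and $\Omega_\phi=\Sigma+\operatorname{diag}(1/\phi_j)$.
- **(B)** The frailty distribution is fixed. Here $\rho_m=1$, and $\Sigma$ is positive definite. We take $K_j\to\infty$ with $K_j/m\to0$, and set $\Omega_\psi=\Omega_\phi=\Sigma$.

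For a positive definite $\Omega$, let

$$
T_\Omega(z,y)=\sum_i(z_i-\bar z)'\Omega^{-1}y_i,\qquad I(\Omega)=\sum_i(z_i-\bar z)'\Omega^{-1}(z_i-\bar z),
$$

where $\bar z=n^{-1}\sum_iz_i$. Both $\bar z$ and $I(\Omega)$ are constant on $\mathcal Z$. Let $\Pi(\Omega)$ be the power of the randomization test based on $T_\Omega$ in the Gaussian model in which, given $Z$,

$$
y_i\sim N(\delta Z_i,\Omega)\quad\text{independently.}\tag{4}
$$

For the thinned test we take $w_{ij}\equiv1$ and use rule (2) with the statistic $T_{\Omega_\psi}$, evaluated at $y_{ij}=\log(\tilde N_{ij}+1/2)$. Here $\tilde N_{ij}$ is the number of labels $i$ in list $j$.

**THEOREM 2.** *Assume model (1) and Condition 1, and let $m\to\infty$ in regime (A) or (B).*

*(i) The power of the thinned test converges to $\Pi(\Omega_\psi)$.*

*(ii) Suppose $\alpha|\mathcal Z|$ is an integer. In regime (A), consider any tests whose null rejection probability tends to $\alpha$ for every fixed array $\xi$. In regime (B), consider any exact tests. The upper limit of their power is at most $\Pi(\Omega_\phi)$.*

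*(iii) Consider any tests that have level $\alpha$ for all baseline hazards when the frailties have their true Gaussian distribution. The upper limit of their power is at most $\Phi\{\delta I(\Omega_\phi)^{1/2}-z_{1-\alpha}\}$, where $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$.*

*(iv) Fix $J$ and $\Omega$. Let $n\to\infty$ with $\delta=O(n^{-1/2})$, and let the sequence proportions converge to a distribution with at least two support points. Then*

$$
\Pi(\Omega)-\Phi\{\delta I(\Omega)^{1/2}-z_{1-\alpha}\}\to0.
$$

The bounds in (i) and (ii) coincide throughout regime (B), for every $\beta_0$ and under unequal censoring. They also coincide in regime (A) when $\beta_0=0$ and censoring does not depend on treatment, which is the usual setting for a power calculation. In these cases the thinned test is asymptotically optimal in the stated classes at each fixed $n$. By (iii) and (iv), even knowledge of the frailty distribution gives no first-order advantage once $n$ is large. Part (ii) builds on the optimality of permutation tests shown by Lehmann and Stein (1949), and part (iv) is in the tradition of Hoeffding (1952).

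In the remaining cases, $I(\Omega_\psi)/I(\Omega_\phi)\ge\min_j\psi_j/\phi_j$. With nearly complete follow-up, this guarantees about 85% efficiency when testing a hazard ratio of 1.5, and about 75% when testing a hazard ratio of 2.

On the original scale, let $\Sigma_b=\operatorname{Cov}(b_i)$ and let $d_j=K_j/n$ be the mean number of retained events per cluster-period. Parts (i) and (iv) give

$$
\text{power}\approx\Phi\Big[\,|\beta-\beta_0|\;I\big\{\Sigma_b+\operatorname{diag}(1/d_j)\big\}^{1/2}-z_{1-\alpha}\Big].\tag{5}
$$

This is the Hussey–Hughes formula with the variance of a cluster-period mean replaced by the reciprocal of an event count. It covers exchangeable, nested and decaying correlation alike.

### 3.3 Comparison with the marginal analysis

The next result shows that the same expression describes the likelihood analysis of the frailty model at every cluster size. It uses the many-cluster framework of Ryan Baumann et al. (2023).

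Let the clusters be independent and identically distributed, with $\Gamma=\operatorname{Cov}(Z_i)$. Individuals are independent given $(Z_i,b_i)$, and censoring is independent of the treatment, frailties and event times. Write $X_{ijk}$ for the observed follow-up times, and put

$$
H_j=e^{b_{ij}}\sum_{k=1}^m\Lambda_{0j}(X_{ijk}).
$$

At $\beta=0$, $E(H_j)$ is the expected number of events in a cluster-period. Let $\mathcal I$ be the efficient information per cluster for $\beta$ at zero, with the baseline hazards and frailty parameters unknown.

**PROPOSITION 3.** *(i) If $b_i\sim N(0,\Sigma_b)$ with $\Sigma_b$ positive definite, and each $E(1/H_j)$ is finite, then*

$$
\operatorname{tr}\Big(\Gamma\big[\Sigma_b+\operatorname{diag}\{E(1/H_j)\}\big]^{-1}\Big)\le\mathcal I\le\operatorname{tr}\Big(\Gamma\big[\Sigma_b+\operatorname{diag}\{1/E(H_j)\}\big]^{-1}\Big).
$$

*(ii) For any frailty distribution, the Pitman efficacy of the working-independence marginal Cox test is at most $\mathcal I$.*

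Without censoring, $H_j$ has a gamma distribution, and the two bounds are the Hussey–Hughes information with $m-1$ and with $m$ events. The lower bound is an application of the inequality of Brascamp and Lieb (1976), and the upper bound is of the type due to Van Trees (1968).

Part (ii) confirms the conjecture of Ryan Baumann et al. (2023) for local alternatives. It requires that the frailty model be correct, and that their formula be evaluated at the marginal effect that this model implies.

The margin can be large. Take a balanced SW-CRT with $J-1$ sequences and $\Omega=aI_J+\sigma_c^2\mathbf 1\mathbf 1'$. In the Gaussian model (4), working independence has variance $\operatorname{tr}(\Gamma\Omega)/\{n(\operatorname{tr}\Gamma)^2\}$. Its ratio to $1/I(\Omega)$ is

$$
1+\frac{g(1-g)R^2}{1-R},\qquad g=\frac{J-1}{2J},\qquad R=\frac{J\sigma_c^2}{a+J\sigma_c^2},\tag{6}
$$

which is unbounded as $R\to1$.

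### 3.4 Power calculation in practice

Formula (5) gives a first value of $n$. For a two-sided test, we combine two one-sided rules of level $\alpha/2$. The finite-sample quantity $\pi$ can then be computed by drawing labels from (3), without generating survival times. Assumptions about hazards and censoring are needed only to choose the targets and to evaluate $\varepsilon$.

Targets should be set cautiously, because missing one can cost much of the power, although it never affects validity. Theorem 1 also permits an exact group sequential rule (Mehta et al., 1994) with looks at several event counts. A rejection at an early look then stands for every extension of the lists.

## 4 An example based on the CATH TAG stepped wedge trial

CATH TAG studied time to catheter removal in ten wards, allocated to five sequences over six periods. Its randomization set has $10!/2^5=113{,}400$ elements, so the discreteness of the reference distribution is negligible. For this design, $\operatorname{tr}\Gamma=0.8$ and $\mathbf 1'\Gamma\mathbf 1=2$.

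For illustration, suppose that 24 events occur per cluster-period, and that the log-frailty has a cluster component and a cluster-period component, each with variance 0.1. Table 1 gives the number of clusters needed for 80% power at $\beta=0.4$ with a two-sided 5% test.

**Table 1.** Required number of clusters from the Gaussian formulas, before rounding.

| Analysis | Events used per cluster-period | Clusters |
|---|---|---|
| Formula (5) | 24 | 13.1 |
| Formula (5) | 18 | 14.3 |
| Formula (5) | 12 | 16.5 |
| Formula (5) | 6 | 23.0 |
| Working independence | 24 | 24.0 |

Under these assumptions, retaining only a quarter of the events is about as informative as a working-independence analysis of all of them. The entries are large-sample values, not evaluations of $\pi$. They differ from those of Ryan Baumann et al. (2023) because the frailty distribution and the effect scale differ.

## 5 Discussion

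We have shown that the hazard ratio in a cluster randomized trial admits exact randomization inference, without assumptions on the frailty distribution and without equal censoring across arms. In the standard planning setting with large clusters, exactness has no asymptotic cost.

Several limitations remain. The parameter is a conditional hazard ratio, assumed common to all clusters, and individual-level covariates are not included. The targets must be fixed in advance, and the confidence set need not be an interval. Optimality is proved for large cluster-periods and Gaussian alternatives. We have not studied by simulation how many events are lost in small cluster-periods, where the minimum in Algorithm 1 can be severe. Finally, when the overlap $\psi_j$ is below $\phi_j$ in regime (A), we do not know whether the gap between parts (i) and (ii) of Theorem 2 can be closed.

## Web Appendix A: Proof of Theorem 1

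### Part (i)

Condition on $(Z,b)$ throughout. Enlarge the filtration by revealing each uniform variable at the time of its event. Let $h_j(t-)$ be list $j$ just before time $t$. The retention probability is predictable and lies in $[0,1]$, by the definition of $s_j$.

The intensity of the retained events is the product of (1) and the retention probability. While list $j$ is incomplete, this product equals

$$
s_j(t)\lambda_{0j}(t)\,w_{ij}\{h_j(t-)\}\,e^{b_{ij}+(\beta-\beta_0)Z_{ij}}=r_j(t)\,q_{ij}\{h_j(t-)\},
$$

where $r_j(t)$ is the sum of the left side over $i$. Set $r_j(t)=0$ once the list is complete. Write $\tilde N_{ij}(t)$ for the retained counting processes, $\tilde N_j=\sum_i\tilde N_{ij}$, and $L_{jk}$ for the $k$th retained label in period $j$.

Fix a complete array $\ell=(\ell_{jk})$. Put $p_{jk}=q_{\ell_{jk},j}(\ell_{j1},\dots,\ell_{j,k-1})$, which is positive, and define

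$$
M(t)=\prod_{j=1}^J\ \prod_{k\le\tilde N_j(t)}\frac{\mathbb I(L_{jk}=\ell_{jk})}{p_{jk}}.
$$

Let $k_j=\tilde N_j(t-)+1$. Since no two events are simultaneous,

$$
dM(t)=M(t-)\sum_{j:\,k_j\le K_j}\left\{\frac{d\tilde N_{\ell_{jk_j},j}(t)}{p_{jk_j}}-d\tilde N_j(t)\right\}.
$$

On $\{M(t-)>0\}$, each current list is an initial segment of the corresponding list of $\ell$. Both terms in braces then have intensity $r_j(t)$. Hence $M$ is a local martingale. It is bounded by $\prod_{j,k}p_{jk}^{-1}$, so $E\{M(C^*)\}=M(0)=1$.

At time $C^*$, complete each unfinished list by successive draws from (3), using fresh randomness, and call the result $L^*$. These draws involve unknown parameters, but they are used only in the proof. Given the history up to $C^*$, the probability that $L^*=\ell$ is $M(C^*)\prod_{j,k}p_{jk}$. Taking expectations,

$$
P(L^*=\ell\mid Z,b)=\prod_{j,k}p_{jk},
$$

which is the asserted law.

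### Parts (ii) and (iii)

If $\beta=\beta_0$, then (3) does not involve $Z$. Since $b$ is independent of $Z$, so is the pair $(b,L^*)$. Therefore $P\{Z\in\mathcal R(L^*)\}\le\alpha$. The array $L^*$ extends the retained lists, so rejection implies $Z\in\mathcal R(L^*)$. This proves exactness, and applying it at the true $\beta$ gives the coverage statement.

For any $\beta$, rejection again implies $Z\in\mathcal R(L^*)$, and the two events agree when all targets are reached. This gives the bounds in (iii). By (i), the law of $(Z,L^*)$ involves neither the baseline hazards nor the censoring. ∎

## Web Appendix B: Proof of Theorem 2

Write $\eta_{ij}=\xi_{ij}+\delta Z_{ij}$. The hazard in cluster-period $(i,j)$ is then $\lambda_{0j}(t)\exp(\beta_0Z_{ij}+\rho_m\eta_{ij})$.

### Part (i)

Condition on $(Z,\xi)$. We first show that the targets are reached with probability tending to one.

Run Algorithm 1 without stopping at $K_j$. The number of retained events in period $j$ has compensator

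$$
A_j=\Big(\sum_ie^{\rho_m\eta_{ij}}\Big)\int_0^{C^*}\min_i\{Y_{ij}(t)e^{\beta_0Z_{ij}}\}\,\lambda_{0j}(t)\,dt.
$$

The difference between the count and $A_j$ has variance at most $nm$. By the Dvoretzky–Kiefer–Wolfowitz inequality,

$$
\sup_t\Big|m^{-1}Y_{ij}(t)-G_j^{Z_{ij}}(t)\exp\{-e^{\beta_0Z_{ij}+\rho_m\eta_{ij}}\Lambda_{0j}(t)\}\Big|=O_p(m^{-1/2}).
$$

In regime (A), it follows that the count is $nm\psi_j+O_p(m^{1/2})$, which exceeds $K_j$ with probability tending to one. In regime (B), $A_j/m$ has a positive limit because $\psi_j>0$, while $K_j=o(m)$. Thus $\varepsilon\to0$ in both regimes. By Theorem 1(iii), it suffices to find the limit of $\pi$.

In $L^*$, the counts of different periods are independent. Those of period $j$ are multinomial, with total $K_j$ and probabilities proportional to $e^{\rho_m\eta_{ij}}$. Let a bar denote the average over clusters.

In regime (A), $K_j/(nm)\to\psi_j$. The multinomial central limit theorem and the delta method give, jointly in $i$ and $j$,

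$$
m^{1/2}(y_{ij}-\bar y_j)\ \Rightarrow\ (\eta_{ij}-\bar\eta_j)+(e_{ij}-\bar e_j),
$$

with independent $e_{ij}\sim N(0,1/\psi_j)$. In regime (B), the law of large numbers gives $y_{ij}-\bar y_j\to\eta_{ij}-\bar\eta_j$ in probability.

Now integrate over $\xi$. In both regimes, the centered vectors $\rho_m^{-1}(y_i-\bar y)$ converge to those of model (4) with $\Omega=\Omega_\psi$. The test depends on $y$ only through these vectors, and it is invariant to their scale.

For $z\ne z'$, the difference $T_\Omega(z,y)-T_\Omega(z',y)$ is a nonzero linear function of $y$. Ties therefore have probability zero in (4), and the rejection indicator is almost surely continuous at the limit. Hence $\pi\to\Pi(\Omega_\psi)$.

### Reduction of an arbitrary test to the Gaussian model

Write $\Omega=\Omega_\phi$. Let $P^m_{z,\eta}$ be the law of the data given $Z=z$, for a fixed array $\eta$.

In regime (B), let $\chi_z(\eta)$ be the rejection probability under $P^m_{z,\eta}$. The power of the test is

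$$
|\mathcal Z|^{-1}\sum_{z\in\mathcal Z}E_z\{\chi_z(y)\},\tag{7}
$$

where $E_z$ refers to (4) with $Z=z$.

In regime (A), we use the asymptotic representation of tests (Lehmann and Romano, 2005, Theorem 13.4.1). It states that, for independent sampling from a family that is differentiable in quadratic mean with nonsingular information, every sequence of tests has a subsequence whose local power functions converge pointwise to the power function of a test in the limiting Gaussian shift model.

For fixed $z$, our data are $m$ independent copies of a vector containing one individual from each cluster-period. The score for a log-hazard multiplier is that individual's martingale residual. The information matrix is therefore diagonal, with entries $\int f_j^{z_{ij}}\in(0,\phi_j]$.

Start from a subsequence along which the power approaches its upper limit. Since $\mathcal Z$ is finite, there is a further subsequence and there are tests $\chi_z$ such that the rejection probability under $P^m_{z,\eta}$ tends to $E\{\chi_z(\eta+e)\}$ for all $z$ and $\eta$. Here the $e_{ij}$ are independent centered normal variables, with variances at least $1/\phi_j$. By averaging $\chi_z$ over the excess noise, we may take these variances to equal $1/\phi_j$ for every $z$. Dominated convergence over $\xi$ shows that the limiting power is again (7).

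### Part (ii)

In regime (B), exactness at each fixed $b$ gives

$$
\sum_z\chi_z(y)\le\alpha|\mathcal Z|\tag{8}
$$

for every $y$. In regime (A), the hypothesis gives $\sum_zE\{\chi_z(\xi+e)\}=\alpha|\mathcal Z|$ for every $\xi$. The Gaussian shift family is complete, so (8) holds with equality for almost every $y$.

The quantities $\sum_iz_i$ and $\sum_iz_i'\Omega^{-1}z_i$ are constant on $\mathcal Z$. The density in (4) can thus be written as $g(y)\exp\{\delta T_\Omega(z,y)\}$, with $g$ free of $z$. Subject to (8) and $0\le\chi_z\le1$, expression (7) is maximized by setting $\chi_z(y)=1$ for the $\alpha|\mathcal Z|$ assignments with the largest values of $T_\Omega(z,y)$. This is the randomization test, whose power is $\Pi(\Omega)$.

### Part (iii)

Consider the null hypothesis with baseline hazards $\lambda_{0j}(t)\exp(\rho_m\delta\bar z_j)$. It corresponds to $\eta_i=\xi_i+\delta\bar z$. The test $\chi$ therefore has level $\alpha$ when the $y_i$ are independent $N(\delta\bar z,\Omega)$ vectors, independent of $Z$.

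The log likelihood ratio of (4) to this null law is

$$
\delta T_\Omega(Z,y)-\delta^2I(\Omega)/2.
$$

For every value of $Z$, the statistic $T_\Omega(Z,y)$ is $N\{0,I(\Omega)\}$ under the null and $N\{\delta I(\Omega),I(\Omega)\}$ under (4). The Neyman–Pearson lemma gives the bound.

### Part (iv)

Put $a_{il}=(Z_l-\bar z)'\Omega^{-1}(y_i-\bar y)$. This array has zero row and column sums. Given the data, the reference distribution is that of $\sum_ia_{i,\sigma(i)}$ for a uniform permutation $\sigma$. It has mean zero and variance $v=(n-1)^{-1}\sum_{i,l}a_{il}^2$.

Since $\delta\to0$, the sample covariance of the $y_i$ converges in probability to $\Omega$. Hence $v/I(\Omega)\to1$. Also $I(\Omega)/n$ has a positive limit, and $\sum_{i,l}|a_{il}|^3=O_p(n^2)$.

By Bolthausen (1984), the Kolmogorov distance between the standardized reference distribution and $\Phi$ is at most a universal constant times $\sum_{i,l}|a_{il}|^3/(nv^{3/2})$. This is $O_p(n^{-1/2})$. The $p$-value therefore equals $1-\Phi\{T_\Omega(Z,y)/I(\Omega)^{1/2}\}+o_p(1)$. The claim follows because the standardized statistic is exactly $N\{\delta I(\Omega)^{1/2},1\}$. ∎

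## Web Appendix C: Proofs of Propositions 1 and 2

### Proposition 1

Let $\beta>0$, and let $F_j^z$ be the marginal event-time law in period $j$ under treatment $z$. Comparing densities and survival functions shows that $F_j^z\le e^\beta F_j^0$ as measures. Thus

$$
Q_j^z=\frac{F_j^0-e^{-\beta}F_j^z}{1-e^{-\beta}}
$$

is a probability measure.

Starting from the alternative, modify each cluster independently with probability $1-e^{-\beta}$, replacing its event times by independent draws from $Q_j^{Z_{ij}}$. Every marginal law becomes $F_j^0$, so the modified distribution satisfies the null hypothesis. With probability $e^{-n\beta}$, no cluster is modified. Therefore $\alpha\ge e^{-n\beta}\times\text{power}$. For $\beta<0$, exchange the roles of $F_j^0$ and $F_j^1$. ∎

### Proposition 2

Under $H_0$, the retained process of unit $u$ has intensity $\min\{a_u,Y_ue^{\beta_0Z_u}\}\lambda_u$. Add further points with intensity $(a_u-Y_ue^{\beta_0Z_u})_+\lambda_u$, obtained by thinning independent Poisson processes of intensity $a_u\lambda_u$.

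The combined processes have no common jumps. Their intensities $a_u\lambda_u$ are deterministic given the assignment and the $\lambda_u$. By Watanabe's characterization (Brémaud, 1981, Chapter II), they are conditionally independent Poisson processes with these intensities.

Their law does not involve the assignment, so a randomization rule applied to them has level $\alpha$. Whenever the proposed test rejects, no point has been added, and that rule rejects too. ∎

## Web Appendix D: Proof of Proposition 3

Drop the cluster index, and let $O$ denote the cluster's outcome data. At $\beta=0$, $O$ is independent of $Z$. The score for multiplying the $j$th baseline hazard by a constant is

$$
S_j=E\{N_j(C^*)-H_j\mid O\},
$$

and the score for $\beta$ is $Z'S$.

All nuisance scores are functions of $O$, so they are orthogonal to $(Z-EZ)'S$. The remainder $(EZ)'S$ is itself a nuisance score. The efficient score is therefore $(Z-EZ)'S$, and

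$$
\mathcal I=\operatorname{tr}\{\Gamma\operatorname{Cov}(S)\}.
$$

### Part (i)

Multiplying a baseline hazard by a constant is equivalent to shifting the mean of $b$. Hence $S=\Sigma_b^{-1}E(b\mid O)$, and the law of total variance gives

$$
\operatorname{Cov}(S)=\Sigma_b^{-1}-\Sigma_b^{-1}E\{\operatorname{Cov}(b\mid O)\}\Sigma_b^{-1}.\tag{9}
$$

The conditional density of $b$ given $O$ has the form $e^{-U(b)}$, with $\nabla^2U=\Sigma_b^{-1}+H$ and $H=\operatorname{diag}(H_j)$. For such a strictly log-concave density,

$$
\{E(\nabla^2U\mid O)\}^{-1}\preceq\operatorname{Cov}(b\mid O)\preceq E\{(\nabla^2U)^{-1}\mid O\}.
$$

The right inequality is Theorem 4.1 of Brascamp and Lieb (1976). The left follows from the Cauchy–Schwarz inequality, because integration by parts gives $\operatorname{Cov}(b,\nabla U\mid O)=I_J$ and $\operatorname{Cov}(\nabla U\mid O)=E(\nabla^2U\mid O)$.

Take expectations and use the convexity of matrix inversion on the left. Then substitute in (9), using the identity

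$$
\Sigma_b^{-1}-\Sigma_b^{-1}(\Sigma_b^{-1}+D)^{-1}\Sigma_b^{-1}=(\Sigma_b+D^{-1})^{-1}.
$$

This yields

$$
E\{(\Sigma_b+H^{-1})^{-1}\}\preceq\operatorname{Cov}(S)\preceq\{\Sigma_b+(EH)^{-1}\}^{-1}.
$$

By convexity again, the left side is at least $\{\Sigma_b+E(H^{-1})\}^{-1}$. Taking the trace against $\Gamma$ proves (i).

### Part (ii)

At $\beta=0$, a cluster's contribution to the linear expansion of the working-independence score is $W=(Z-EZ)'M$. Here $M$ is the vector of period totals of marginal martingale residuals, which is a function of $O$.

By Le Cam's third lemma, the Pitman efficacy of the score test, and of the asymptotically equivalent Wald test, is $\{E(W\,Z'S)\}^2/E(W^2)$. Independence of $Z$ and $O$ gives $E(W\,Z'S)=E\{W(Z-EZ)'S\}$. The Cauchy–Schwarz inequality now bounds the efficacy by $\mathcal I$. ∎
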